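\documentclass{article}

\usepackage{fullpage}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\let\epsilon\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Obs}{\mathsf{Obs}}
\newcommand{\uMP}{\underline{\mathsf{MP}}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\Eve}[1]{\textup{Eve}$_{#1}$}
\newcommand{\dn}{\mathsf{n}}
\newcommand{\ds}{\mathsf{s}}
\newcommand{\dt}{\mathsf{t}}

\begin{document}

\title{Mean-payoff Games with Hierarchical Observation\\ Cannot Be Approximated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A team of controllers has hierarchical observation if its members can be ordered
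so that each one sees at least as much as the previous one. This is the
classical condition under which distributed synthesis is decidable for all
$\omega$-regular objectives. We show that for mean payoff it does not even allow
approximation. For two controllers, weights $0$ and $1$, and any
$0<\epsilon<1/2$, no algorithm can tell games of value at least $1-\epsilon$
from games of value at most $\epsilon$. The games involve no chance, and the
second controller sees all but one bit of the state. We also prove, for any
number of controllers, that finite-memory strategies come arbitrarily close to
the value and that optimal strategies exist. We conclude that the values of
these games are exactly the lower semicomputable reals, that the strict
threshold problem is $\Sigma^0_1$-complete, and that the non-strict one is
$\Pi^0_2$-complete.
\end{abstract}

\section{Introduction}
In a mean-payoff game (MPG) a controller, Eve, and an adversary, Adam, build an
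infinite path in a finite weighted graph, and Eve is paid the long-run average
of the weights. The payoff she can guarantee, the \emph{value} of the game,
measures how well a reactive system can perform in the worst case. If Eve sees
the current state, then positional strategies are optimal and the value is a
rational number that can be computed~\cite{em79,zp96}. If she sees only part of
the state, then it is undecidable whether she can meet a given threshold. This
was shown by Degorre et al.~\cite{ddgrt10} and, for the lower limit with a
non-strict threshold, by Hunter, Pauly, P\'erez and Raskin~\cite{hppr18}. The
latter authors went on to look for classes of games in which synthesis remains
possible and finite memory is enough.

A designer would usually accept a controller that is optimal up to a small
error, and these undecidability results do not rule that out. In the reduction
of~\cite{hppr18}, for instance, the margin obtained by Adam is $1/(2n)$, where
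$n$ is the halting time of a counter machine. For a closely related problem
approximation is known to be possible. The joint spectral radius of tropical
matrices, where a blind player picks a word and her opponent picks a run, cannot
be computed exactly but can be approximated to any precision~\cite{cd13,dgm17}.
The long-run average value of a partially observable Markov decision process
cannot be approximated~\cite{mhc03}, but the proof rests on amplifying
probabilities, and an MPG has none.

We study approximate synthesis in the standard decidable setting for imperfect
information, that of \emph{hierarchical observation}. Here Eve is replaced by a
team \Eve{1}, \dots, \Eve{k} in which each member sees at least what the
previous one sees. Without such an order even safety objectives are
undecidable, so approximation is hopeless from the start. With it, all
$\omega$-regular objectives are decidable and finite memory
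suffices~\cite{pr79,pr90,kv01,bmb18}. Among synchronous architectures, a
hierarchy is essentially the only reason for decidability~\cite{fs05}. It is
therefore natural to hope that a hierarchy also allows near-optimal controllers
to be synthesized for mean payoff.

Our main result is that it does not, however large an error is tolerated. If all
weights are $0$ or $1$, then the answer $1/2$ is always within $1/2$ of the
value. We prove that no algorithm achieves any smaller constant error, already
for two controllers. This follows from a more precise statement: from a program
that approaches a real number $\nu$ from below, we build a game whose value is
exactly $\nu$.

Our second result shows that nothing worse can happen. For any number of
controllers the value is the supremum of what finite-memory strategies
guarantee, so it can be approached from below. The value is also attained,
although this may take infinite memory~\cite{hppr18}. Together the two results
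identify the possible values and the exact degree of both threshold problems.
The first of these statements has the same form as the characterization of the
entropies of multidimensional shifts of finite type by Hochman and
Meyerovitch~\cite{hm10}. The finite-memory theorem has a counterpart for
partially observable Markov decision processes, due to Chatterjee, Saona and
Ziliotto~\cite{csz22}.

The lower bound has to overcome three difficulties. First, an error of one unit
in a large counter is invisible in a long-run average. We therefore let \Eve{1}
write a tiling into a tree, with one column on each branch and with successive
tiles at depths of different orders of magnitude. (Comparing lengths only
roughly is also the theme of the undecidability proof for the logic
MSO+U~\cite{bpt16}.) Second, neighbouring columns lie on different branches, so
no play visits both. We let Adam use the length of the path \emph{leading to}
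the tiling as a yardstick, and \Eve{2} chooses the branch that is measured
against it. The measurement uses two indistinguishable paths with opposite
weights, as in~\cite{ddgrt10,hppr18}. Third, Adam must lay out the yardstick
before he reaches the error, and \Eve{1} can change the scale of her error from
one tiling to the next. A potential function that looks ahead in the tree shows
that this does not help her.

For the finite-memory theorem we fold a strategy along a progress measure.
Berwanger, Mathew and Ramanujam~\cite{bmr16} do this for parity conditions when
there are finitely many knowledge states up to isomorphism. We use the progress
measure for mean payoff of Ohlmann~\cite{ohlmann23}, and better-quasi-orders to
deal with nested knowledge of unbounded size.

The results are listed in Table~\ref{tab:results}. The lower bounds use two
controllers and make no claim about games with only one.

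\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
Strategies ($k \ge 1$) & finite memory is near-optimal & Thm.~\ref{thm:finite}\\
 & optimal strategies exist & Thm.~\ref{thm:optimal}\\
\hline
Value $\ge 1-\epsilon$ or $\le \epsilon$ ($k \ge 2$) & undecidable & Thm.~\ref{thm:gap}\\
\hline
Possible values ($k \ge 2$) & the lower semicomputable reals & Thm.~\ref{thm:values}\\
\hline
Threshold $\uMP > \nu$ ($k \ge 2$) & $\Sigma^0_1$-complete & Thm.~\ref{thm:threshold}\\
Threshold $\uMP \ge \nu$ ($k \ge 2$) & $\Pi^0_2$-complete & Thm.~\ref{thm:threshold}\\
\hline
\end{tabular}
\caption{Results for $k$ controllers with hierarchical observation. The
hardness results hold for weights in $\{0,1\}$.}
\label{tab:results}
\end{table}

\section{Preliminaries}
\paragraph*{Games}
An \emph{MPG with hierarchical observation} for $k \ge 1$ controllers is a tuple
\[
G = (Q,q_I,\Sigma_1,\dots,\Sigma_k,\Delta,w,\Obs_1,\dots,\Obs_k).
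\]
It has a finite state set $Q$, an initial state $q_I$, and a finite nonempty
action set $\Sigma_i$ for each controller \Eve{i}. We put $\Sigma = \Sigma_1
\times \dots \times \Sigma_k$. The transition relation $\Delta \subseteq Q
\times \Sigma \times Q$ offers at least one successor for every state and every
$\sigma \in \Sigma$, and $w : \Delta \to \mathbb{Z}$ gives the weights. Each
$\Obs_i$ is a partition of $Q$ into the \emph{observations} of \Eve{i}, and
$\Obs_{i+1}$ refines $\Obs_i$. In each step the controllers choose their actions
and Adam chooses a successor. Weights are not observed. For $k=1$ this is the
model of~\cite{ddgrt10,hppr18}. From now on \emph{game} means MPG with
hierarchical observation.

\paragraph*{Plays \& strategies}
A \emph{play} is an infinite sequence $\pi = q_0\sigma_0q_1\sigma_1\dots$ with
$q_0 = q_I$ and $(q_n,\sigma_n,q_{n+1}) \in \Delta$ for all $n$. A
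\emph{history} is a finite prefix of a play that ends in a state. The
\emph{$i$-view} of a history is the sequence of $\Obs_i$-classes of its states.
A \emph{strategy} for \Eve{i} is a function $\lambda_i : \Obs_i^+ \to \Sigma_i$,
and a \emph{profile} is a tuple $\lambda = (\lambda_1,\dots,\lambda_k)$ of
strategies. In a \emph{$\lambda$-play} or \emph{$\lambda$-history}, each action
of \Eve{i} is the value of $\lambda_i$ on the $i$-view of the history so far. A
strategy has \emph{finite memory} if it is computed by a finite Mealy machine
reading the observations. A profile has finite memory if all its strategies do.

\paragraph*{The value}
The mean payoff of a play, the \emph{guarantee} of a profile and the
\emph{value} of the game are
\[
\uMP(\pi) = \liminf_{n \to \infty} \frac1n \sum_{j<n} w(q_j,\sigma_j,q_{j+1}),
\qquad
\val(\lambda) = \inf_{\lambda\text{-plays } \pi} \uMP(\pi),
\qquad
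\val(G) = \sup_\lambda \val(\lambda).
\]

\begin{remark}\label{rem:cycles}
If $\lambda$ has finite memory, then the $\lambda$-plays are the infinite paths
from the initial vertex of a finite product graph. So $\val(\lambda)$ is the
least mean weight of a reachable cycle. It is rational, can be computed, and is
attained by a $\lambda$-play. Removing cycles also gives a constant $C \ge 0$
such that any $n$ consecutive transitions of a $\lambda$-play have total weight
at least $n \cdot \val(\lambda) - C$.
\end{remark}

\paragraph*{Semicomputable reals}
A program \emph{approaches} a real $\nu$ if the rationals that it prints, in a
possibly infinite run, form a nonempty set with supremum $\nu$. A real is
\emph{lower semicomputable} if some program approaches it. We write $\Sigma^0_1$
and $\Pi^0_2$ for the usual classes of the arithmetical hierarchy.

\paragraph*{Better-quasi-orders}
For a quasi-order $X$ we order the power set $\mathcal{P}(X)$ by
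\[
A \le B \quad\text{if for every } b \in B \text{ there is } a \in A
\text{ with } a \le b.
\]
We need only the following standard facts about the better-quasi-orders (bqos)
of Nash-Williams~\cite{nw65,marcone01,pequignot17}. Well-orders are bqos. A
finite disjoint union of bqos is a bqo. If $X$ is a bqo, then so is
$\mathcal{P}(X)$. Finally, every bqo is a well-quasi-order, so each of its
subsets $Y$ has a finite subset $Y_0$ such that every element of $Y$ lies above
an element of $Y_0$.

\section{Inapproximability of the Value}
The main theorem lets us prescribe the value of a game by a program.

\begin{theorem}[Realization]\label{thm:main}
There is an algorithm which, given a rational $0<\epsilon<1/2$ and a program
approaching a real $\nu \in [\epsilon,1-\epsilon]$, constructs a game $G$ with
$\val(G) = \nu$. The game has two controllers, its weights are $0$ and $1$, and
every observation of \Eve{2} has at most two states.
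\end{theorem}

The game is constructed in Section~\ref{sec:game} and analysed in
Section~\ref{sec:analysis}. The analysis uses the finite-memory theorem of
Section~\ref{sec:folding}. We first record the main consequence.

\begin{theorem}[Inapproximability]\label{thm:gap}
Let $0<\epsilon<1/2$. No algorithm distinguishes $\val(G) \ge 1-\epsilon$ from
$\val(G) \le \epsilon$ for games $G$ with two controllers and weights in
$\{0,1\}$.
\end{theorem}
\begin{proof}
Decreasing $\epsilon$, we may take it rational. Given a Turing machine, apply
Theorem~\ref{thm:main} to the program that prints $\epsilon$, runs the machine,
and prints $1-\epsilon$ if it halts. The value is $1-\epsilon$ if the machine
halts and $\epsilon$ otherwise.
\end{proof}

Thus the value cannot be approximated within any additive constant below $1/2$,
nor within any constant factor.

\section{Strategy Folding}\label{sec:folding}
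Throughout this section $G$ is a game with any number $k$ of controllers. Our
aim is the following theorem.

\begin{theorem}[Finite memory]\label{thm:finite}
Let $\nu \in \mathbb{Q}$. If some profile ensures $\uMP > \nu$ on all its plays,
then some finite-memory profile has guarantee greater than $\nu$. In particular,
$\val(G)$ is the supremum of the guarantees of the finite-memory profiles.
\end{theorem}

We give each history a rank which says, roughly, how much weight may still be
lost from there. The controllers then keep replacing the true history by one of
no greater rank, taken from a finite stock. The point is that each controller
must be able to carry out her part of the replacement from her own view.

\subsection{Ranks}
The next lemma is due to Ohlmann~\cite{ohlmann23}, who states it in terms of
universal graphs. We include the proof.

\begin{lemma}\label{lem:ranks}
Suppose that all $\lambda$-plays satisfy $\uMP > 0$. Then we can give every
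$\lambda$-history $h$ an ordinal $\xi(h)$ and a number $c(h) \in \mathbb{N}$,
and every ordinal $\xi$ in use an integer $m_\xi \ge 1$, so that the following
holds. If the $\lambda$-history $h'$ extends $h$ by one transition of weight
$a$, then
\[
\xi(h') < \xi(h), \qquad\text{or}\qquad
\xi(h') = \xi(h) \ \text{ and } \ c(h') \le c(h) + m_{\xi(h)}\, a - 1 .
\]
\end{lemma}
\begin{proof}
The \emph{$m$-deficit} of a finite path is its length minus $m$ times its
weight. We remove subtrees from the tree of $\lambda$-histories by transfinite
recursion. Let $T$ be the prefix-closed set that remains at stage $\xi$, and
suppose it is nonempty.

There are $h \in T$ and $m \ge 1$ such that the $m$-deficits of the paths in $T$
starting at $h$ are bounded above. Otherwise we could choose $h_1,h_2,\dots$ in
$T$, each a proper extension of the previous one, such that $h_m$ has positive
$m$-deficit. Then $h_m$ has average weight below $1/m$, and the limit is a
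$\lambda$-play with $\uMP \le 0$.

Deficits are additive, so they are also bounded above from every extension $h'
\in T$ of $h$, including $h$ itself. Let $c(h') \ge 0$ be the largest
$m$-deficit of a possibly empty path in $T$ from $h'$. Put $\xi(h') = \xi$ and
$m_\xi = m$, and remove all these $h'$. A transition from one of them leads
either to a history removed earlier or to one removed now. In the second case
the required inequality follows by prefixing the transition to a path of largest
deficit.
\end{proof}

\subsection{Types}
A \emph{ranked profile} is a profile $\lambda$ with a map $\mu$ from the
$\lambda$-histories to a well-order $U$. Its views are the views of
$\lambda$-histories. It is convenient to call a history its own $(k+1)$-view.
Since observation is hierarchical, every $(i+1)$-view determines an $i$-view,
which it is said to \emph{refine}. Each view has finitely many refinements.

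Let $X_{k+1} = Q \times U$, where $(q,a) \le (q',a')$ if $q=q'$ and $a \le a'$,
and let $X_i = \mathcal{P}(X_{i+1})$ for $1 \le i \le k$. All the $X_i$ are
bqos. We define the \emph{type} of an $i$-view, an element of $X_i$, by downward
induction on $i$. A history $h$ ending in $q$ has type $\tp(h) = (q,\mu(h))$.
For $i \le k$, an $i$-view $g$ has type
\[
\tp(g) = \{ \tp(g') \mid g' \text{ is an $(i+1)$-view refining } g \}.
\]
A map $f$ between sets of histories is \emph{observable} if it preserves last
states and, for every $i$, the $i$-view of $f(h)$ depends only on the $i$-view
of $h$.

\begin{lemma}\label{lem:imitate}
Let $(\lambda,\mu)$ and $(\lambda^*,\mu^*)$ be ranked profiles over the same
$U$, and let $B$ be a set of $1$-views of $\lambda^*$. Suppose that every
$1$-view $g$ of $\lambda$ has some $g^* \in B$ with $\tp(g^*) \le \tp(g)$. Then
there is an observable map $f$ from the $\lambda$-histories to the
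$\lambda^*$-histories with $1$-view in $B$ such that $\mu^*(f(h)) \le \mu(h)$
for all $h$.
\end{lemma}
\begin{proof}
We define $f$ on $i$-views for $i = 1,\dots,k+1$ in turn, keeping $\tp(f(g)) \le
\tp(g)$. On $1$-views let $f(g) = g^*$. Let $f$ be defined on the $i$-view $g$,
and let $g'$ refine $g$. By the definition of the order on $X_i$, some
refinement of $f(g)$ has type at most $\tp(g')$. Take it as $f(g')$. At level
$k+1$ we obtain a map on histories that preserves last states and does not
increase ranks. The $i$-view of $f(h)$ is the image of the $i$-view of $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
After scaling and shifting the weights we may assume $\nu = 0$. Let $\lambda$ be
the given profile. Rank it by $\mu(h) = (\xi(h),c(h))$ from
Lemma~\ref{lem:ranks}, with pairs ordered lexicographically. Since $X_1$ is a
bqo, there is a finite set $B$ of $1$-views such that the type of every $1$-view
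lies above the type of a member of $B$. Lemma~\ref{lem:imitate}, with
$(\lambda^*,\mu^*) = (\lambda,\mu)$, gives an observable map $f$ that has finite
range and does not increase ranks.

We define a profile $\lambda'$ which maintains, along a play
$q_0\sigma_0q_1\dots$, a virtual $\lambda$-history $h_n$ ending in $q_n$. It
starts with $h_0 = f(q_I)$, plays the actions $\sigma_n$ that $\lambda$
prescribes after $h_n$, and sets
\[
h_{n+1} = f(h_n\sigma_nq_{n+1}).
\]
This is well defined, because $h_n\sigma_nq_{n+1}$ is a $\lambda$-history.
\Eve{i} stores only the $i$-view of $h_n$. It determines her action and, as $f$
is observable, she can update it from her next observation. So $\lambda'$ is a
finite-memory profile.

Along a $\lambda'$-play we have $\xi(h_{n+1}) \le \xi(h_n\sigma_nq_{n+1}) \le
\xi(h_n)$. From some point on all these ordinals equal one ordinal $\xi$, and
from then on
\[
0 \le c(h_{n+1}) \le c(h_n\sigma_nq_{n+1})
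\le c(h_n) + m_\xi\, w(q_n,\sigma_n,q_{n+1}) - 1 .
\]
Summing gives $\uMP \ge 1/m_\xi > 0$. By Remark~\ref{rem:cycles} the guarantee
of $\lambda'$ is attained by a play, so it is positive. For the last assertion,
apply the first one to every rational $\nu < \val(G)$.
\end{proof}

\subsection{Optimal profiles}
Lemma~\ref{lem:imitate} also allows the team to change profile during a play.

\begin{theorem}[Optimal profiles]\label{thm:optimal}
Every game $G$ has a profile whose guarantee is $\val(G)$.
\end{theorem}
\begin{proof}
Choose finite-memory profiles $\lambda^1,\lambda^2,\dots$ whose guarantees tend
to $\val(G)$, and rank them over a one-element set $U$. Then $X_1$ is finite.
Passing to a subsequence, we may assume that the set of types of $1$-views is
the same for all $\lambda^n$. Lemma~\ref{lem:imitate} gives observable maps
$f_n$ from the $\lambda^n$-histories to the $\lambda^{n+1}$-histories.

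Let $C_n$ be the constant of Remark~\ref{rem:cycles} for $\lambda^n$. Choose
times $0 = t_0 < t_1 < \dots$ with $t_n \ge n(C_1 + \dots + C_{n+1})$. Between
times $t_{n-1}$ and $t_n$ the team follows $\lambda^n$ on a virtual history, and
at time $t_n$ it applies $f_n$ to that history. As before, each controller can
do so from her own view. Let $t_n \le t < t_{n+1}$ with $n \ge 1$. The average
weight of the first $t$ steps is at least the average of the guarantees of the
profiles used in these steps, minus $1/n$. This bound tends to $\val(G)$.
\end{proof}

\section{The Comb Game}\label{sec:game}
We now construct the game of Theorem~\ref{thm:main}. Fix $\epsilon$ and a
program approaching $\nu \in [\epsilon,1-\epsilon]$. Choose an integer $N \ge
2/\epsilon$ and put
\[
\delta = 1/N, \qquad \alpha = (1+\delta)\nu, \qquad R = 4N, \qquad
\Lambda = R^2(R+1).
\]
Then $\delta \le \alpha \le 1-\delta$. Choose also an integer $K \ge 2$ with
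$(1+1/R)^K \ge \Lambda^2$. The real $\alpha$ is used only in the analysis.

In outline, \Eve{1} keeps offering a binary word together with a tiling which
certifies that the word is worth at most $\alpha$. Adam may pay for the word, or
he may challenge the certificate. \Eve{2} answers his challenges.

\subsection{Certificates}
\paragraph*{Scores}
Give the bit $0$ the reward $\delta$ and the bit $1$ the reward $1-\delta$. The
\emph{score} of a nonempty binary word is the average reward of its bits. Let
$L$ consist of the words in $0^+$ and of the nonempty words $\beta \in 1^*0^*$
whose score is at most $(1+\delta)r$ for some rational $r$ that the program
prints within $\log_2|\beta|$ steps. A linear bounded automaton for $L$ can be
computed from the program and $N$. Moreover:
\begin{enumerate}[nolistsep,label=(L\arabic*),leftmargin=*]
\item the supremum of the scores of the words in $L$ is $\alpha$;
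\item every nonempty prefix of a word $\beta \in L$ scores at least as much as
$\beta$.
\end{enumerate}

\paragraph*{Tilings}
A \emph{tile} carries a bit and has a colour on each of its four sides: north,
east, south and west. One colour, $\#$, is reserved for borders. A \emph{tiling}
is a nonempty finite rectangle of tiles in which touching sides have equal
colours, and a side has colour $\#$ exactly when it lies on the border of the
rectangle. Its \emph{frontier} is the word of bits in its bottom row.

From a linear bounded automaton for $L$ one can compute a finite tile set $T$
whose frontiers are exactly the words of $L$ (see~\cite{ls97}). Indeed, the
bottom row writes an initial configuration on its north sides, each further row
performs one step, and the top row checks acceptance. We say that $\tau'$
\emph{fits to the right of} $\tau$ if the east colour of $\tau$ is the west
colour of $\tau'$, and either both or neither have north colour $\#$.

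\paragraph*{Combs}
Consider the infinite tree $\{\dn,\ds,\dt\}^*$. The three directions stand for
\emph{new comb}, \emph{spine} and \emph{tooth}. We write $u \sqsubseteq v$ if
$u$ is a prefix of $v$, and then $d(u,v) = |v|-|u|$.

A labelling of the edges attaches a \emph{comb} to every node $u$. Its
\emph{spine} is the path from $u$ through the nodes $u\dn\ds^{j-1}$ for
$j=1,2,\dots$. Its \emph{$j$-th tooth} is the path that starts at
$u\dn\ds^{j-1}$ and follows direction $\dt$. The \emph{depth} of a node of the
comb is its distance from $u$, so tooth $j$ starts at depth $j$. The labels say
where these paths end, and they must have the following format.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item Each spine edge carries a bit, and a flag saying whether it is the last
edge of the spine.
\item Each tooth edge carries a \emph{tag} from $T \times \{0,1,2,3\}$ and a
flag. The flags cut the tooth into nonempty \emph{pieces}. Successive groups of
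$K$ pieces are called \emph{bands} and are numbered from $0$. There is a
sequence of tiles $\tau_0,\tau_1,\dots$ such that all edges of band $i$ have the
tag $(\tau_{\lfloor i/4 \rfloor},\, i \bmod 4)$.
\item The south colour of $\tau_0$ is $\#$, and the south colour of $\tau_{n+1}$
is the north colour of $\tau_n$. The tooth ends with the fourth band of the
first tile whose north colour is $\#$.
\item On tooth $j$, the tile $\tau_0$ carries the bit of the $j$-th spine edge.
A tile of this tooth has west colour $\#$ exactly when $j=1$, and east colour
$\#$ exactly when the $j$-th spine edge is the last one.
\end{enumerate}
Different combs share no edge, and edges outside all combs may have any label.

A deterministic finite automaton, the \emph{parser}, can check the format edge
by edge along a path, restarting at every $\dn$-edge. It also knows which edges
stay inside the comb entered last, and where pieces and bands begin and end. A
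labelling is \emph{well formed} if the parser never rejects. Such a labelling
may still have an infinite spine or tooth. We identify a piece or a band with
the interval $[a,b]$ between the depths of its first and last nodes.

\paragraph*{Clashes}
An ordered pair of tags $((\tau,r),(\tau',r'))$ \emph{clashes} if
\begin{itemize}[nolistsep]
\item $r-r' \equiv 2 \pmod 4$, or
\item $\{r,r'\} \ne \{0,3\}$ and $\tau'$ does not fit to the right of $\tau$.
\end{itemize}
A band of tooth $j$ and a band of tooth $j+1$ clash if their tags, in this
order, do.

\begin{remark}\label{rem:noclash}
Suppose the teeth of a comb spell the columns of a tiling. Then bands of
adjacent teeth whose numbers differ by at most one do not clash. Either their
tiles are in the same row of the tiling, or their residues are $0$ and $3$.
\end{remark}

\subsection{Rules}
The players move a token down the tree, starting at the root. The game is played
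in \emph{rounds}, with one move of the token per round, and each move has a
\emph{reward} in $\{0,\delta,1-\delta,1\}$. There are two absorbing states:
$\bot$, where all weights are $0$, and $\top$, where all weights are $1$.

At the start of each round \Eve{1} announces the labels of the three edges
leaving the current node. If the parser rejects one of them, the game goes to
$\bot$. \Eve{1} has no other task, and she sees only the directions taken by the
token. \Eve{2} sees everything except one bit $z$, introduced below.

Initially the game is \emph{idle}. While it is idle, Adam may move the token in
any direction, with reward $1$. He may instead start one of the following three
\emph{episodes} at the current node. When an episode ends, the game is idle
again. If the rules leave Adam no way to continue, the game goes to $\top$.

\paragraph*{Readings}
The token follows the spine of the comb of the current node, and each move has
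the reward of the bit on its edge. The episode ends at the end of the spine.
Adam may end it earlier, after any move.

\paragraph*{Growth tests}
Adam steers the token inside the comb of the current node, with reward $0$ per
move, until he selects a piece at whose first node he stands. The token then
crosses this piece, with reward $1$ per move, and the episode ends. So a growth
test on the piece $[a,b]$ has $b$ moves and total reward $b-a$.

\paragraph*{Duels}
Adam secretly chooses $z \in \{0,1\}$. A duel has two parts: a \emph{run-up}, in
which each move has reward $z$, and a \emph{descent}, in which each move has
reward $1-z$. At one point \Eve{2} \emph{demands} a value for $z$. If $z$ has
the other value, the game goes to $\top$ at once.

In the run-up Adam moves the token in arbitrary directions, at least once and
for as long as he likes. After any of these moves \Eve{2} may \emph{object},
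unless she has already done so. An objection demands $z=1$, and it does not end
the run-up. When Adam ends the run-up, at a node $v$, the descent takes place in
the comb of $v$ (see Figure~\ref{fig:duel}).
\begin{itemize}
\item If \Eve{2} has objected, Adam steers the token inside this comb and ends
the episode when he likes, at the latest at the end of a tooth.
\item Otherwise Adam follows the spine to its $j$-th node, for a $j$ of his
choice other than the last, and names a clashing pair of tags
$(\kappa,\kappa')$. \Eve{2} chooses either tooth $j$ with tag $\kappa$, or tooth
$j+1$ with tag $\kappa'$. The token goes to the chosen tooth and follows it
until Adam selects a band that has the chosen tag and at whose first node he
stands. \Eve{2} now says \emph{stop} or \emph{go}. Stop demands $z=0$ and ends
the episode on the spot. Go demands $z=1$, and the episode ends when the token
has crossed the band.
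\end{itemize}
Adam has to anticipate the demand, so in effect \Eve{2} chooses $z$ after the
fact. If the run-up has $x$ moves and the selected band is $[p,q]$, the outcomes
are
\begin{equation}\label{eq:duel}
\text{stop: total reward $p$ in $x+p$ moves;} \qquad
\text{go: total reward $x$ in $x+q$ moves.}
\end{equation}
Both are poor for the team when $p \ll x \ll q$. Thus Adam's claim is that two
clashing bands both contain the depth $x$ with room to spare. Objections keep
him from staying forever in a run-up with $z=0$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth]
\draw[->,dashed] (-4,0) -- node[above]{run-up of $x$ moves} (-0.1,0);
\fill (-4,0) circle (1.5pt);
\fill (0,0) circle (1.5pt) node[above]{$v$};
\draw (0,0) -- node[left]{spine} (0,-2);
\foreach \y in {-0.5,-1,-1.5,-2} {\draw (0,\y) -- (6.5,\y);}
\draw[line width=3pt] (1.3,-1) -- (4.6,-1);
\draw[line width=3pt] (2,-1.5) -- (5.5,-1.5);
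\draw[dotted] (3.3,-0.2) node[above]{depth $x$} -- (3.3,-2.2);
\node[right] at (6.5,-1) {tooth $j$};
\node[right] at (6.5,-1.5) {tooth $j+1$};
\end{tikzpicture}
\caption{A duel about two clashing bands. Depth is drawn on a logarithmic
scale.}
\label{fig:duel}
\end{figure}

\paragraph*{The finite game}
The rules refer neither to the position of the token nor to any length. They
need only the state of the parser, the labels just announced, the stage of the
current episode with the tags named in it, the bit $z$, and the last direction
taken. A state of $G$ other than $\bot$ and $\top$ consists of these data and a
counter for the steps of the current round. The choices of the controllers are
their actions, which are ignored when it is not their turn. The choices of Adam
are choices of successor.

Every episode has at least one move, so the exchange between two moves has
bounded length. We pad it to a fixed number $c$ of steps, all of weight $0$. The
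round ends with $cN$ further steps. If the move has reward $r$, then $cNr$ of
these have weight $1$ and the others have weight $0$. Here $z$ affects only the
weights, not the other components of the state.

\Eve{1} observes the step counter and the last direction. \Eve{2} observes all
components but $z$. Both recognize $\bot$ and $\top$. So $\Obs_2$ refines
$\Obs_1$ and has classes of at most two states. The \emph{mean reward} of a play
that avoids $\bot$ and $\top$ is the lower limit of the average rewards of its
moves. Such a play satisfies
\begin{equation}\label{eq:scale}
\uMP = \frac{\text{mean reward}}{1+\delta}.
\end{equation}
A strategy for \Eve{1} amounts to a labelling of the tree. If the strategy has
finite memory, then the labelled tree has only finitely many different subtrees.

\section{The Value of the Comb Game}\label{sec:analysis}
\subsection{A profile for the team}
We first show that a correct tiling, written with rapidly growing pieces,
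survives all challenges.

\begin{lemma}\label{lem:team}
Let $\beta \in L$ have score $\alpha'$. Then some profile has guarantee at least
$\alpha'/(1+\delta)$.
\end{lemma}
\begin{proof}
Fix a tiling with frontier $\beta$ and let $J = |\beta|$. \Eve{1} gives every
node the same comb. Its spine spells $\beta$, its teeth spell the columns of the
tiling, and on every tooth the $n$-th piece ends at depth $JN^n$. This labelling
is well formed, so $\bot$ is never reached. Let $H$ be the largest depth in the
comb.

Say that a band $[p,q]$ is \emph{near} $x$ if $p < Nx$ and $x < Nq$. Band $i$
ends at the same depth $q_i$ on all teeth, and $q_{i+1} = N^Kq_i \ge N^2q_i$. If
a band numbered $i$ is near $x$, then every band numbered $i+2$ or more starts
at depth at least $q_{i+1} > Nx$, and so is not near $x$. By
Remark~\ref{rem:noclash}, two bands of adjacent teeth that are both near $x$
never clash.

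\Eve{2} objects as soon as a run-up has $NH$ moves. Suppose a run-up ends
earlier, after $x$ moves, and Adam names $(\kappa,\kappa')$ at the $j$-th spine
node. Then either tooth $j$ has no band near $x$ with tag $\kappa$, or tooth
$j+1$ has no band near $x$ with tag $\kappa'$. She chooses accordingly, so that
any band $[p,q]$ that Adam can select is not near $x$. If $p \ge Nx$ she says
stop. Otherwise $x \ge Nq$, and she says go.

A play that reaches $\top$ has $\uMP = 1$, so consider a play that does not.
Idle moves have reward $1$, and every completed episode has average reward at
least $\alpha'$. For readings this is (L2). For the others we use $\alpha' \le
1-\delta$. Every piece $[a,b]$ has $b \ge Na$, so a growth test has average at
least $1-\delta$. A duel without objection has average at least $N/(N+1) \ge
1-\delta$ by~\eqref{eq:duel}. So does a duel with an objection, since it has at
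least $NH$ moves of reward $1$ and at most $H$ others.

Finally, no episode, finished or not, has more than $(N+1)H$ moves of reward
below $1$. Hence the first $n$ moves have total reward at least $\alpha' n -
(N+1)H$, and the lemma follows from~\eqref{eq:scale}.
\end{proof}

\subsection{Faults}
In this subsection we fix a well-formed labelling in which all combs are finite.
We show that a comb which does not spell a tiling has an error that is large in
proportion to the depth at which it occurs.

\begin{definition}
A piece $[a,b]$ is \emph{thin} if $b-a \le b/R$. A \emph{defect at depth $\ell$},
for an integer $\ell \ge 1$, is a pair of clashing bands on adjacent teeth that
both contain $[\ell,\Lambda\ell]$. A node is \emph{faulty} if its comb has a
thin piece or a defect.
\end{definition}

\begin{lemma}\label{lem:rigid}
If a node is not faulty, then the spine of its comb spells a word of $L$.
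\end{lemma}
\begin{proof}
No piece is thin, so every piece $[a,b]$ has $b \ge (1+1/R)a$. By the choice of
$K$, every band $[p,q]$ has
\begin{equation}\label{eq:wide}
q \ge \Lambda^2 p .
\end{equation}
Consider teeth $j$ and $j+1$, and let $e$ be the smaller of the depths at which
they end. Cut $[j+1,e]$ into \emph{cells} at the endpoints of the bands of both
teeth. Every endpoint of a cell is an endpoint of a band. Every cell lies in one
band of each tooth, and we denote the numbers of these bands by $i$ and $i'$.
Call a cell $[a,b]$ \emph{wide} if $b \ge \Lambda a$, and \emph{narrow}
otherwise. As there is no defect, the two bands containing a wide cell do not
clash.

The first cell has $i=i'=0$. It is wide, because it ends at depth at least
$\Lambda^2j \ge \Lambda(j+1)$. By~\eqref{eq:wide}, the two endpoints of a narrow
cell cannot be band endpoints of the same tooth. Nor can two consecutive cells
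both be narrow: two of their three endpoints would be band endpoints of the same
tooth, at a ratio below $\Lambda^2$. So from one wide cell to the next, each of
$i$ and $i'$ increases by $0$ or $1$, and $i-i'$ changes by at most $1$. On a
wide cell $i-i'$ is never $\pm2$, since that would be a clash. It follows that
$|i-i'| \le 1$ on all wide cells.

Take a tooth, of the two, that ends at depth $e$. Each of its bands contains a
wide cell. Indeed, band $0$ contains the first cell. Any other band is a union
of cells, so it is either a single cell, which is wide by~\eqref{eq:wide}, or
contains two consecutive cells. Now let this tooth have a tile with index $n$,
and consider a wide cell in its band $4n+1$. On the other tooth the cell lies in
band $4n$, $4n+1$ or $4n+2$. So the other tooth also has a tile with index $n$.
The two bands do not clash and one of them has residue $1$. Hence tile $n$ of
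tooth $j+1$ fits to the right of tile $n$ of tooth $j$. Applied to the last tile
of the chosen tooth, this also shows that the two teeth have equally many tiles.

This holds for all $j$. Together with (F3) and (F4), it shows that the teeth
spell the columns of a tiling whose frontier is the word on the spine.
\end{proof}

For every faulty node $v$ we fix one thin piece or one defect of its comb, and
define the \emph{reach} of $v$ by
\[
S(v) = \begin{cases}
1 & \text{for a thin piece,}\\
R(R+1)\ell & \text{for a defect at depth } \ell.
\end{cases}
\]
Adam can exploit the fault if he starts at a distance comparable to the reach.

\begin{lemma}\label{lem:punish}
Fix any strategy for \Eve{2}. Suppose that the game is idle at $u$, that $v
\sqsupseteq u$ is faulty, and that $x = d(u,v)$ satisfies $S(v)/(R+1) \le x \le
S(v)$. Then Adam can continue so that the token passes through $v$ and the game
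is idle again after $m \ge R$ moves of total reward at most $2m/R$.
\end{lemma}
\begin{proof}
For a thin piece $[a,b]$ we have $x=1$. Adam makes one idle move and then a
growth test on this piece. This takes $m = 1+b$ moves, where $b \ge R(b-a) \ge
R$. The total reward is $1+(b-a) \le 2b/R$.

For a defect at depth $\ell$ we have $R\ell \le x \le \Lambda\ell/R$. Adam
starts a duel whose run-up leads from $u$ to $v$. If \Eve{2} objects, he
descends to the end of one of the two bands of the defect. If she does not, he
names the tags of these bands at the corresponding spine node, and selects the
band of the defect on whichever tooth she chooses. Up to her demand, the
observations of both controllers are the same for $z=0$ and for $z=1$. She
therefore makes the same demand in both cases, and Adam chooses that value of
$z$ at the outset.

Let $y$ be the length of the descent, so that $m = x+y \ge R$. If $z=0$, she has
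said stop, and the total reward is $y \le \ell \le x/R$. If $z=1$, then $y \ge
\Lambda\ell$, and the total reward is $x \le y/R$.
\end{proof}

\subsection{A counter-play for Adam}
Adam would like to do a reading at every node that is not faulty and to apply
Lemma~\ref{lem:punish} at the others. The difficulty is that a fault may be too
close for its reach. He then has to wait, and waiting pays the team. Since we
want the exact value, all of the waiting must be charged to the faults that he
does exploit.

\begin{lemma}\label{lem:adam}
Every profile in which the strategy of \Eve{1} has finite memory has guarantee
at most $\alpha/(1+\delta)$.
\end{lemma}
\begin{proof}
If the labelling is not well formed, Adam idles to a rejected label and the game
reaches $\bot$. If some comb is infinite, he idles to its root, starts a growth
test and follows an infinite spine or tooth forever. In both cases $\uMP = 0$.
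So assume that the labelling is well formed and all combs are finite. There are
only finitely many different combs, so $S$ is bounded. By~\eqref{eq:scale} it
suffices to find a play of mean reward at most $\alpha$.

\medskip\noindent\textbf{The potential.}
For a node $u$ define the integers
\[
\rho(u) = \max\bigl(\{0\} \cup
\{ S(v) - d(u,v) \mid v \sqsupseteq u \text{ is faulty}\}\bigr),
\qquad
\Phi(u) = \lceil \rho(u)/R \rceil .
\]
They are finite because $S$ is bounded. The definition gives
\begin{equation}\label{eq:lip}
\rho(u') \le \rho(u) + d(u,u') \qquad\text{whenever } u \sqsubseteq u'.
\end{equation}
The \emph{excess} of a sequence of $n$ moves is its total reward minus $\alpha
n$. By Lemma~\ref{lem:rigid} and (L1), a complete reading from a node that is
not faulty has excess at most $0$.

Adam plays in phases, each of which starts in the idle mode. We will ensure that
a phase leading from $u$ to $u'$ has at least one move, and that its excess $E$
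satisfies
\begin{equation}\label{eq:phase}
E + \Phi(u') \le \Phi(u).
\end{equation}

\medskip\noindent\textbf{The route.}
At the start of a phase, at node $u$, Adam plans a route. It begins with
$\Phi(u)$ arbitrary edges, meant to be crossed by idle moves. Then, as long as
the route ends in a node that is not faulty, he appends the whole spine of the
comb of that node, meant to be crossed by a reading.

If this never stops, he follows the plan forever. The excess of the whole play
is then bounded above at the ends of the readings, so the mean reward is at most
$\alpha$ and we are done.

Otherwise the route stops at a faulty node $u_1$. Then $\rho(u_1) \ge S(u_1) \ge
1$, so there is a faulty $v \sqsupseteq u_1$ with $\rho(u_1) = S(v) -
d(u_1,v)$. Using~\eqref{eq:lip} for the second inequality, we get
\begin{equation}\label{eq:v}
d(u_1,v) < S(v) \qquad\text{and}\qquad \rho(v) \le S(v).
\end{equation}
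Put $D = d(u,v)$. Since $D \ge \Phi(u) \ge \rho(u)/R$, we have $S(v) \le \rho(u)
+ D \le (R+1)D$. Therefore
\[
x = \min\{D,S(v)\}
\]
lies between $S(v)/(R+1)$ and $S(v)$. Also $D-x \le d(u,u_1)$, by~\eqref{eq:v}.
Adam follows his plan for the first $D-x$ moves, ending a reading early if
necessary. The game is then idle at the ancestor of $v$ at distance $x$, and he
applies Lemma~\ref{lem:punish}. This takes $m \ge R$ moves, has excess at most
$(2/R-\alpha)m$, and ends the phase at a node $u' \sqsupseteq v$ with $d(v,u') =
m-x$.

\medskip\noindent\textbf{The excess of a phase.}
We check~\eqref{eq:phase}, using $\lceil m/R \rceil \le 2m/R$ and $4/R = \delta
\le \alpha$.

Suppose first that $x = D$. The phase consists of the $m$ moves alone, so $E \le
(2/R-\alpha)m$. By~\eqref{eq:lip}, $\Phi(u') \le \Phi(u) + \lceil m/R \rceil$.
Hence
\[
E + \Phi(u') \le \Phi(u) + (4/R-\alpha)m \le \Phi(u).
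\]

Suppose now that $x = S(v) < D$. The idle moves of the plan have excess at most
$\Phi(u)$, and the complete readings have excess at most $0$. At most one
reading is ended early. The omitted part of it lies on the path from there to
$v$, so it has at most $x \le m$ edges. Each of them would have had reward at
least $\delta$, and the complete reading would have had excess at most $0$. So
the part that is played has excess at most $(\alpha-\delta)m$. Altogether
\[
E \le \Phi(u) + (\alpha-\delta)m + (2/R-\alpha)m = \Phi(u) - 2m/R .
\]
By~\eqref{eq:lip} and~\eqref{eq:v}, $\rho(u') \le S(v) + (m-x) = m$. So
$\Phi(u') \le 2m/R$, and~\eqref{eq:phase} holds again.

\medskip\noindent\textbf{The whole play.}
If all phases are finite, we sum~\eqref{eq:phase} over them. At the end of every
phase, the excess of the play so far is at most the value of $\Phi$ at the root.
There are infinitely many such times, so the mean reward is at most $\alpha$.
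\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The game of Section~\ref{sec:game} is computed from $\epsilon$ and the program,
and it has the required form. Lemma~\ref{lem:team} and (L1) give $\val(G) \ge
\alpha/(1+\delta) = \nu$. By Lemma~\ref{lem:adam} no finite-memory profile
guarantees more than $\nu$, so Theorem~\ref{thm:finite} gives $\val(G) \le \nu$.
\end{proof}

\section{Values and Threshold Problems}
We can now combine the upper and lower bounds. Controllers with a single action
can be added to any game, so what is proved for two controllers holds for every
$k \ge 2$.

\begin{theorem}[Possible values]\label{thm:values}
For every $k \ge 2$, a real number is the value of a game with $k$ controllers
if and only if it is lower semicomputable. For reals in $[0,1]$, the weights $0$
and $1$ suffice.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:finite} and Remark~\ref{rem:cycles}, the program that prints
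the guarantees of all finite-memory profiles approaches $\val(G)$. Conversely,
Theorem~\ref{thm:main} realizes every lower semicomputable real in $(0,1)$, and
constant weights realize $0$ and $1$. Adding an integer to all weights gives the
remaining reals.
\end{proof}

In particular, there is a single game with weights $0$ and $1$ whose value is a
noncomputable real, for instance Chaitin's halting probability.

\begin{theorem}[Winner determination]\label{thm:threshold}
Given a game and a rational $\nu$, deciding whether some profile ensures $\uMP >
\nu$ on all its plays is $\Sigma^0_1$-complete. Deciding whether some profile
ensures $\uMP \ge \nu$ on all its plays is $\Pi^0_2$-complete. Both problems are
hard already for two controllers, weights in $\{0,1\}$ and $\nu = 1/2$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:finite}, the first question asks whether some finite-memory
profile has guarantee above $\nu$, or equivalently whether $\val(G) > \nu$. This
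is a $\Sigma^0_1$ condition. Hardness follows from the reduction in
Theorem~\ref{thm:gap}.

By Theorem~\ref{thm:optimal}, the second question asks whether $\val(G) \ge
\nu$, that is, whether $\val(G) > \nu - 1/n$ for all $n \ge 1$. This is a
$\Pi^0_2$ condition. For hardness we use the $\Pi^0_2$-complete problem of
whether a given computably enumerable set is infinite. Take the program that
prints $1/4$, enumerates the set, and prints $1/2 - 2^{-n-2}$ when the $n$-th
distinct element appears. The game given by Theorem~\ref{thm:main} for $\epsilon
= 1/4$ has value $1/2$ if the set is infinite, and a smaller value otherwise.
\end{proof}

In the comb game only one bit is hidden from \Eve{2}. If nothing is hidden from
her, the second controller adds no power.

\begin{proposition}
From a game $G$ with two controllers in which \Eve{2} observes the state, one
can compute a game with one controller and the same value.
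\end{proposition}
\begin{proof}
Let the single controller have the observations of \Eve{1}. In each step she
chooses an action from $\Sigma_1$ and a table $Q \to \Sigma_2$, which is applied
to the current state. The team can reproduce any of her strategies. Conversely,
take a finite-memory profile in $G$, and let $M$ be the memory of \Eve{1}. The
product of $G$ with the Mealy machine of \Eve{1} is a finite MPG with full
observation for \Eve{2}. By~\cite{em79}, she has an optimal strategy in it of
the form $M \times Q \to \Sigma_2$. The single controller knows the current
element of $M$, so she can play the corresponding table and obtain at least the
guarantee of the profile. The values are thus equal by
Theorem~\ref{thm:finite}.
\end{proof}

\begin{remark}
The guarantee of a finite-memory profile does not change if mean payoff is
defined by the upper limit. So Theorems~\ref{thm:main} and~\ref{thm:gap} also
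hold, under either definition, for the supremum of what finite-memory profiles
guarantee. We leave open what happens for the upper limit when memory is
unrestricted.
\end{remark}

\end{document}
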